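# A short algebraic proof of the Opdam–Solleveld formula for extensions of tempered representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opdam and Solleveld computed the Ext-groups between irreducible tempered representations of affine Hecke algebras and of reductive $p$-adic groups in terms of R-groups. We prove their theorem in both settings, including the Yoneda product, by writing down one Koszul resolution and counting one multiplicity in a Jacquet module. The argument uses neither the Schwartz algebra, nor the theorem comparing its Ext-groups with those of the Hecke algebra, nor topological modules.

## 1. Introduction

Let $\mathcal C$ be one of the following categories:

- the smooth complex representations of a connected reductive group $G$ over a non-archimedean local field of any characteristic;
- the modules over an affine Hecke algebra $\mathcal H$ with arbitrary positive parameters.

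No assumption is made on the centre. Let $\sigma$ be a unitary discrete series representation of a standard Levi subgroup or parabolic subalgebra, and let $\Pi$ be the representation induced from it. Then $\Pi$ is tempered, semisimple and of finite length. Every irreducible tempered representation is a summand of such a $\Pi$ [Wal, DO1].

Let $\mathfrak a$ be the complex vector space parametrizing the unramified twists $\sigma_\lambda$, and let $\Gamma$ be the stabilizer of $\sigma$ in the relative Weyl group. By Knapp–Stein theory, $\Gamma=W'\rtimes R$, where $W'$ is a reflection group on $\mathfrak a$ and $R$ is the R-group. Moreover, $\operatorname{End}(\Pi)$ is a twisted group algebra $\mathbb C[R,\kappa]$, with basis $(A_r)_{r\in R}$. Put

$$E=\mathfrak n/\mathfrak n^2,\qquad \mathfrak n=\{f\in\mathbb C[\mathfrak a]^{W'}: f(0)=0\},\qquad \Phi\pi=\operatorname{Hom}(\Pi,\pi).$$

The group $R$ acts on $E$. It also acts on $\operatorname{Hom}_{\mathbb C}(\Phi\pi,\Phi\pi')$, by $(r\varphi)(f)=\varphi(fA_r)A_r^{-1}$.

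**Theorem 1** (Opdam–Solleveld). *Let $\pi,\pi'$ be finite direct sums of constituents of $\Pi$. For all $n\ge0$,*

$$\operatorname{Ext}^n_{\mathcal C}(\pi,\pi')\cong\Big(\operatorname{Hom}_{\mathbb C}(\Phi\pi,\Phi\pi')\otimes{\textstyle\bigwedge^n}E^*\Big)^R .$$

*The Yoneda product corresponds to composition in the first factor and the wedge product in the second. If $\pi''$ is irreducible, tempered and not a constituent of $\Pi$, then $\operatorname{Ext}^*_{\mathcal C}(\pi,\pi'')=0$.*

Since $\operatorname{Hom}(\pi,\Pi)$ is dual to $\Phi\pi$, this is [OS2, Theorem 5.2] together with its $p$-adic version [OS2, §7].

### Previous work

The only proof I know is that of [OS2]. It has five steps.

1. Ext-groups of tempered modules do not change on passing to the Schwartz algebra $\mathcal S$. This is due to Meyer [Mey] for groups, with a simpler proof in [OS3], and to [OS1] for Hecke algebras. It rests on growth estimates for contractions of buildings or apartments.
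2. The Plancherel isomorphism describes $\mathcal S$ by matrix-valued smooth functions.
3. Formal completion preserves Ext-groups in suitable exact categories of Fréchet modules. This uses theorems of Vogt, Whitney and Tougeron–Merrien.
4. The completion of $\mathcal S$ is Morita equivalent to a crossed product.
5. A Koszul complex computes Ext over the crossed product.

An algebraic proof is known in a special case. For graded Hecke algebras, Chan [Cha] showed that higher Ext-groups between a tempered module and a discrete series module vanish. That question goes back to Vignéras [Vig].

### What is new

Our proof removes steps 1–4. We induce the formal unramified deformation of $\sigma$ and take the $W'$-invariants $Q$ of the result. Then $Q\otimes\bigwedge^\bullet E$ resolves $\Pi$ inside $\mathcal C$ itself. We show that $Q$ has no higher Ext to tempered representations, and that

$$\dim\operatorname{Hom}(Q,\Pi)=|\Gamma|/|W'|=|R|=\dim\operatorname{End}(\Pi).$$

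This count forces all differentials to vanish after applying $\operatorname{Hom}(-,\Pi)$, and the theorem follows.

Like [OS2], we use the Knapp–Stein theorem, which is needed to state the result. The other inputs are classical facts about induction and restriction. They are stated in §2, with sources in §4. The proof is §3. In §5 we also recover step 4, which is [OS2, Theorem 5.1]. Only that section cites the Plancherel isomorphism.

Three ideas are borrowed. Comparing exponents along an induction–restriction complex is Chan's idea. The Koszul complex on $E$ appears in step 5. Induced families of unramified twists serve as projective objects in Bernstein's theory and, over $\mathcal S$, in [SZ].

## 2. Notation and standard facts

Let $\Delta$ be a set of simple roots in a Euclidean space $V$, with Weyl group $W$. For $J\subset\Delta$, let $p_J$ be the orthogonal projection onto $V^J=J^\perp$. For $J\subset K\subset\Delta$ we use the following dictionary. Here $M_0$ is a minimal Levi subgroup, $\varpi$ is a uniformizer, and $\mathcal H$ has the Bernstein basis $N_w\theta_x$ with $w\in W$ and $x\in X$.

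| | Groups | Hecke algebras |
|---|---|---|
| $V$; $\Delta$ | $X^*(M_0)\otimes\mathbb R$; simple roots | $\operatorname{Hom}(X,\mathbb R)$; simple coroots |
| $\mathcal C_J$ | smooth representations of the Levi subgroup $M_J$ | modules over $\mathcal H^J=\operatorname{span}\{N_w\theta_x: w\in W_J\}$ |
| $\operatorname{ind}_J^K$ | normalized parabolic induction | $\mathcal H^K\otimes_{\mathcal H^J}-$ |
| $\operatorname{res}_J^K$ | normalized Jacquet functor for the **opposite** parabolic | restriction |
| $\Lambda_J$ | the $\mu(\varpi)$, for $\mu$ a cocharacter of the split centre of $M_J$ | the $\theta_x$ with $x$ fixed by $W_J$ |
| twist by $\lambda\in V^J\otimes\mathbb C$ | multiply $m$ by $\exp\langle\lambda,m\rangle$, where $\langle\lambda,m\rangle=\log\lvert\lambda(m)\rvert$ for rational characters $\lambda$ | multiply $N_w\theta_x$ by $\exp\langle\lambda,x\rangle$ |

The lattice $\Lambda_J$ is central, and $\operatorname{Hom}(\Lambda_J,\mathbb R)=V^J$. It acts on an irreducible object of $\mathcal C_J$ by a character $\chi$, and we call $\log|\chi|\in V^J$ the *exponent* of that object. The exponents of an object of finite length are those of its constituents.

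An element of $\mathbb C[\Lambda_J]$ acts on an Ext-group in the same way through either argument. In particular, all Ext-groups vanish between objects of finite length with no common exponent.

Let $I\subset\Delta$ be the subset with $\sigma\in\mathcal C_I$, and write $\operatorname{ind}=\operatorname{ind}_I^\Delta$ and $\operatorname{res}=\operatorname{res}_I^\Delta$. Then

$$\Pi=\operatorname{ind}\sigma,\qquad \mathfrak a=V^I\otimes\mathbb C,\qquad \Gamma=\{w\in W: wI=I,\ w\sigma\cong\sigma\}.$$

Put $e=\dim\mathfrak a$. All the representations $\Pi_\lambda=\operatorname{ind}\sigma_\lambda$ are realized on one vector space $U$.

**(F1) Adjunction.** The functors $\operatorname{ind}_J^K$ and $\operatorname{res}_J^K$ are exact and transitive, preserve finite length, and commute with the action of $\Lambda_K$. The second is right adjoint to the first. Hence $\operatorname{Ext}^n(\operatorname{ind}_J^K\omega,\tau)=\operatorname{Ext}^n(\omega,\operatorname{res}_J^K\tau)$.

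**(F2) Casselman's criterion.** If $\pi\in\mathcal C$ is tempered of finite length, the exponents of $\operatorname{res}_J^\Delta\pi$ have the form $\sum_{\alpha\in\Delta\setminus J}c_\alpha\,p_J\alpha$ with all $c_\alpha\le0$. The exponents of $\operatorname{res}_J^I\sigma$ have the form $\sum_{\alpha\in I\setminus J}c_\alpha\,p_J\alpha$ with all $c_\alpha<0$.

The vectors $p_J\alpha$, $\alpha\in\Delta\setminus J$, are linearly independent, so these coefficients are unique.

**(F3) Geometric lemma.** In the Grothendieck group,

$$\operatorname{res}\Pi=\sum_w\operatorname{ind}_{I\cap wI}^I\big(w\cdot\operatorname{res}^I_{I\cap w^{-1}I}\sigma\big),$$

where $w$ runs over the shortest representatives of $W_I\backslash W/W_I$.

**(F4) The Aubert–Kato complex.** For some $d\ge0$ there is an exact sequence in $\mathcal C_I$

$$0\to\sigma\to C^1\to\dots\to C^d\to\sigma'\to0$$

with the following two properties.

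- Each $C^k$ is a finite sum of objects $\operatorname{ind}_J^I\omega$, where $J\subsetneq I$ and $\omega$ has finite length. The exponents of $\omega$ have the form $\sum_{\alpha\in I\setminus J}c_\alpha\,p_J\alpha$ with all $c_\alpha>0$.
- $\operatorname{Ext}^n(\sigma',-)=0$ for $n>d+e$.

This is the usual complex defining the Aubert dual $\sigma'$. The first property is Casselman's criterion again. The second is the general bound on cohomological dimension, which does not involve temperedness.

**(F5) Knapp–Stein theory.** For $w\in\Gamma$ there are normalized intertwining operators $A_w(\lambda):\Pi_\lambda\to\Pi_{w\lambda}$ with the following properties.

- $U$ is a union of finite-dimensional subspaces stable under all the $A_w(\lambda)$. On each such subspace they are holomorphic and invertible near $\lambda=0$.
- $A_v(w\lambda)A_w(\lambda)$ is a scalar function times $A_{vw}(\lambda)$.
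- $A_w(0)$ is scalar for $w\in W'$, and the operators $A_r=A_r(0)$, $r\in R$, form a basis of $\operatorname{End}(\Pi)$.

## 3. Proof of Theorem 1

Let $O$ be the ring of formal power series at $0\in\mathfrak a$, with maximal ideal $\mathfrak m$. Taylor expansion of the family $\sigma_\lambda$ defines an object $\hat\sigma=\sigma\otimes O$ of $\mathcal C_I$; the tensor product is algebraic. Put

$$\hat\Pi=\operatorname{ind}\hat\sigma=U\otimes O .$$

The ring $O$ acts by endomorphisms of $\hat\Pi$, and $\hat\Pi/\mathfrak m\hat\Pi=\Pi$. We write $[\tau:\sigma]$ for the Jordan–Hölder multiplicity of $\sigma$ in $\tau$.

**Lemma 2.** *Let $\pi\in\mathcal C$ be tempered of finite length. Then $\operatorname{Ext}^n(\hat\Pi,\pi)=0$ for $n>0$, and $\dim\operatorname{Hom}(\hat\Pi,\pi)=[\operatorname{res}\pi:\sigma]$.*

*Proof.* By (F1) and the long exact sequence, it suffices to show that every irreducible subquotient $\tau$ of $\operatorname{res}\pi$ satisfies

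$$\operatorname{Hom}(\hat\sigma,\tau)=\operatorname{Hom}(\sigma,\tau),\qquad \operatorname{Ext}^n(\hat\sigma,\tau)=0\quad(n>0).\tag{1}$$

Let $z_1,\dots,z_e$ be a basis of $\Lambda_I$, let $\chi$ be the character of $\Lambda_I$ on $\sigma$, and put $x_j=z_j-\chi(z_j)$. Then $x_j$ acts on $\hat\sigma$ as multiplication by $\chi(z_j)(\exp\langle\lambda,z_j\rangle-1)$. These $e$ power series form a system of coordinates for $O$.

Suppose some $x_j$ acts on $\tau$ by a scalar $c\ne0$. Then $x_j-c$ is zero on $\tau$ and invertible on both $\hat\sigma$ and $\sigma$, so all the groups in (1) vanish.

Otherwise every $x_j$ kills $\tau$, which gives the first equality in (1). Put $\hat\sigma_j=\hat\sigma/(x_1,\dots,x_j)\hat\sigma$, so that $\hat\sigma_0=\hat\sigma$ and $\hat\sigma_e=\sigma$. In the long exact sequence attached to

$$0\to\hat\sigma_{j-1}\xrightarrow{x_j}\hat\sigma_{j-1}\to\hat\sigma_j\to0,$$

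the element $x_j$ acts as zero on $\operatorname{Ext}^*(\hat\sigma_{j-1},\tau)$. So the connecting maps are injective. Composing them gives

$$\operatorname{Ext}^n(\hat\sigma,\tau)\hookrightarrow\operatorname{Ext}^{n+e}(\sigma,\tau).$$

The exponents of $\operatorname{res}_J^I\tau$ are among those of $\operatorname{res}_J^\Delta\pi$. By (F2), none of them is an exponent of an $\omega$ occurring in (F4). Hence $\operatorname{Ext}^*(C^k,\tau)=0$ for all $k$, by (F1). Dimension shifting along (F4) now gives

$$\operatorname{Ext}^{n+e}(\sigma,\tau)\cong\operatorname{Ext}^{n+e+d}(\sigma',\tau),$$

and this is zero for $n>0$. ∎

**Lemma 3.** $[\operatorname{res}\Pi:\sigma]=|\Gamma|$.

*Proof.* This is classical, and we recall the argument. Take $w$ as in (F3), put $J=I\cap w^{-1}I$, and suppose $J\ne I$. Since $wJ\subset I$, we have $p_Iwp_J=p_Iw$. By (F2), the exponents of the $w$-term therefore have the form $\sum_{\alpha\in I\setminus J}c_\alpha\,p_I(w\alpha)$ with all $c_\alpha<0$.

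Because $w$ is shortest in its double coset, each of these roots $w\alpha$ is positive and lies outside the span of $I$. So the exponents are nonzero. The exponent of $\sigma$ is zero, so $\sigma$ does not occur in this term. The remaining terms are the $w\sigma$ with $wI=I$, and exactly $|\Gamma|$ of them are isomorphic to $\sigma$. ∎

Lift $E$ to an $R$-stable graded subspace of $\mathfrak n$, and choose a homogeneous basis $b_1,\dots,b_e$. By Chevalley's theorem [Che], the ring $B=O^{W'}$ is the power series ring $\mathbb C[[b_1,\dots,b_e]]$, and $O$ is free of rank $|W'|$ over $B$.

For $w\in\Gamma$, define an automorphism $T_w$ of $\hat\Pi$ by

$$(T_wf)(w\lambda)=A_w(\lambda)f(\lambda).$$

It satisfies $T_w\phi=w(\phi)T_w$ for $\phi\in O$. By (F5), $T_vT_w=c(v,w)T_{vw}$ for a 2-cocycle $c$ with values in $O^\times=\mathbb C^\times\times(1+\mathfrak m)$.

The logarithm identifies $1+\mathfrak m$ with the complex vector space $\mathfrak m$, so $H^2(\Gamma,1+\mathfrak m)=0$. After multiplying the $T_w$ by elements of $1+\mathfrak m$, we may thus assume that $c$ is constant. By (F5) we may also rescale so that $T_w\equiv1\pmod{\mathfrak m}$ for $w\in W'$. Then

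$$T_vT_w=T_{vw},\qquad T_rT_wT_r^{-1}=T_{rwr^{-1}},\qquad T_rT_s=\kappa(r,s)T_{rs}$$

for $v,w\in W'$ and $r,s\in R$. Indeed, each identity holds up to a constant, and holds exactly modulo $\mathfrak m$.

So $W'$ acts on $\hat\Pi$, and

$$Q=\hat\Pi^{W'}$$

is a subobject stable under $B$ and under the $T_r$. Let $\varepsilon:Q\to\Pi$ be reduction modulo $\mathfrak m$.

**Lemma 4.** *$Q$ is free over $B$, the map $\varepsilon$ induces $Q/EQ\cong\Pi$, and $\hat\Pi\cong Q^{\oplus|W'|}$ in $\mathcal C$.*

*Proof.* Define an $O$-linear map $\Psi:U\otimes O\to\hat\Pi$ by

$$\Psi(u\otimes\phi)=\frac{\phi}{|W'|}\sum_{w\in W'}T_w(u\otimes1).$$

It is the identity modulo $\mathfrak m$. It also preserves $U_0\otimes O$ for each of the finite-dimensional subspaces $U_0$ in (F5). Hence it is bijective.

For $w\in W'$ we have $T_w\Psi=\Psi\circ(1\otimes w)$, so $Q=\Psi(U\otimes B)$. This gives the first two claims. It also gives $\hat\Pi=\bigoplus_i\phi_iQ$ for any basis $(\phi_i)$ of $O$ over $B$. ∎

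*Proof of Theorem 1.* Let $y_1,\dots,y_e\in E^*$ be dual to the $b_j$, and let $\iota_y$ denote contraction with $y\in E^*$. By Lemma 4, the Koszul complex

$$K_n=Q\otimes{\textstyle\bigwedge^n}E,\qquad \partial=\sum_jb_j\otimes\iota_{y_j},$$

is a resolution of $\Pi$ in $\mathcal C$. Let $\pi$ be tempered of finite length. By Lemmas 2 and 4, $\operatorname{Ext}^n(Q,\pi)=0$ for $n>0$. Therefore

$$\operatorname{Ext}^n(\Pi,\pi)=H^n\big(\operatorname{Hom}(K_\bullet,\pi)\big).\tag{2}$$

*The differentials vanish.* By the three lemmas,

$$\dim\operatorname{Hom}(Q,\Pi)=|\Gamma|/|W'|=|R|.$$

The $|R|$ maps $A_r\varepsilon$ are linearly independent, so they form a basis of $\operatorname{Hom}(Q,\Pi)$. They all kill $EQ$. Hence $\operatorname{Hom}(K_\bullet,\Pi)$ has zero differential, and $\operatorname{Ext}^n(\Pi,\Pi)$ has the basis

$$A_r\varepsilon\otimes y_{j_1}\wedge\dots\wedge y_{j_n}\qquad(r\in R,\ j_1<\dots<j_n).\tag{3}$$

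*The product.* On $K_\bullet$, the operators $t_r=T_r\otimes r$ commute with $\partial$, and the operators $\iota_y$ anticommute with $\partial$. So they define classes in $\operatorname{Ext}^0(\Pi,\Pi)$ and $\operatorname{Ext}^1(\Pi,\Pi)$, and composition of operators gives the Yoneda product. They satisfy

$$\iota_y^2=0,\qquad t_rt_s=\kappa(r,s)t_{rs},\qquad t_r\iota_yt_r^{-1}=\iota_{ry}.$$

Up to sign, the class of $t_r\iota_{y_{j_1}}\cdots\iota_{y_{j_n}}$ is the basis element (3). We obtain an isomorphism of graded algebras

$$\mathbb A:=\operatorname{Ext}^*(\Pi,\Pi)\cong{\textstyle\bigwedge}E^*\rtimes\mathbb C[R,\kappa].$$

*Passing to summands.* Let $\pi,\pi'$ be as in the theorem. Composition gives isomorphisms

$$\operatorname{Ext}^*(\Pi,\pi)\cong\Phi\pi\otimes_{\operatorname{End}\Pi}\mathbb A=\Phi\pi\otimes{\textstyle\bigwedge}E^*,$$

$$\operatorname{Ext}^*(\pi,\pi')\cong\operatorname{Hom}_{\mathbb A}\big(\operatorname{Ext}^*(\Pi,\pi),\operatorname{Ext}^*(\Pi,\pi')\big).$$

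Indeed, both are clear for $\pi=\Pi$ and pass to finite sums and summands. The second turns Yoneda products into compositions.

The right $\bigwedge E^*$-linear maps $\Phi\pi\otimes\bigwedge E^*\to\Phi\pi'\otimes\bigwedge E^*$ are the left multiplications by elements of $\operatorname{Hom}_{\mathbb C}(\Phi\pi,\Phi\pi')\otimes\bigwedge E^*$. Since $(f\otimes\eta)A_r=fA_r\otimes r^{-1}\eta$, such a map is $\mathbb A$-linear exactly when the element is $R$-invariant. This proves the formula and the statement about products.

*Other tempered representations.* By Lemmas 2 and 4, $\operatorname{Hom}(Q,\pi'')$ is a finite-dimensional module over the local ring $B$. If it were nonzero, it would contain a nonzero element killed by $E$, that is, a nonzero map $\Pi\to\pi''$. So it is zero, and (2) gives $\operatorname{Ext}^*(\Pi,\pi'')=0$. ∎

## 4. Sources for (F1)–(F5)

### Groups

(F1) is Bernstein's second adjointness theorem [Ren, VI.9].

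(F2) is [Wal, III.1.1 and III.2.2]. The signs are reversed because we use opposite parabolics.

(F3) is the geometric lemma [BZ, 2.12], applied to the opposite parabolics. Changing the parabolic does not change the class of an induced representation in the Grothendieck group [ABPS, Lemma 1.1].

For (F4), let $\sigma$ have cuspidal support on $M_{J_0}$, with $J_0\subset I$, and put $d=|I\setminus J_0|$. Let $\sigma_{(J)}$ be the normalized Jacquet module for the *standard* parabolic, and put

$$C^k=\bigoplus_{J\subset I,\ |I\setminus J|=k}\operatorname{ind}_J^I\sigma_{(J)}.$$

Aubert's theorem, valid for every irreducible representation, says that $0\to\sigma\to C^1\to\dots\to C^d$ is exact ([Aub, Théorème 3.6]; see also [BBK, §3.2]). Let $\sigma'$ be the last cokernel, with $\sigma'=\sigma$ if $d=0$. The exponents of $\sigma_{(J)}$ have the required form by Casselman's criterion.

A representation of finite length with cuspidal support on $M_{J_0}$ has projective dimension at most $\dim V^{J_0}=d+e$ ([SS, Corollary III.3.3], in the form [Pra, Proposition 2.9]). This bound follows formally from the finiteness of the global dimension. Fix $\tau$, and take the largest $n$ such that $\operatorname{Ext}^n(\pi,\tau)\ne0$ for some irreducible $\pi$ with that support. Embed $\pi$ in $\operatorname{ind}_J^I\rho$ with $\rho$ cuspidal. By maximality of $n$, the group $\operatorname{Ext}^n(\rho,\operatorname{res}_J^I\tau)$ surjects onto $\operatorname{Ext}^n(\pi,\tau)$. Since $\rho$ has projective dimension $\dim V^J=d+e$, we get $n\le d+e$.

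(F5) is due to Harish-Chandra and Silberger [Sil]. See [Art, §2], and [ABPS, §1] for a statement over any non-archimedean local field. The finite-dimensional subspaces are the fixed spaces of small compact open subgroups.

### Hecke algebras

Here $\sigma=\delta\circ\phi_t$ for a unitary induction datum $\xi=(I,\delta,t)$. The isotropy group of $\xi$ in the Weyl groupoid consists of pairs $(w,k)$, where $k$ is determined by $w(kt)=t$. This identifies it with $\Gamma$. Then (F5) is [Opd, Theorem 4.33 and Corollary 4.34] together with [DO2, Proposition 4.7 and Theorems 5.4, 5.5].

(F1) is the tensor–Hom adjunction, since $\mathcal H^K$ is free over $\mathcal H^J$.

(F2) follows from the definitions. Put $\mathcal A=\operatorname{span}\{\theta_x\}$. The $\mathcal A$-weights $\mu$ of a tempered module satisfy $\log|\mu|\in\sum_{\alpha\in\Delta}\mathbb R_{\le0}\,\alpha$. Those of $\sigma$ satisfy $\log|\mu|\in\sum_{\alpha\in I}\mathbb R_{<0}\,\alpha$. The exponents of the restriction to $\mathcal H^J$ are the vectors $p_J\log|\mu|$.

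(F3) is the Mackey filtration. The Bernstein relations [Lus, §3] give

$$\theta_xN_w\in N_w\theta_{w^{-1}x}+\sum_{v<w}N_v\mathcal A.\tag{4}$$

Filter $\Pi=\bigoplus_w N_w\otimes\sigma$ by the minimal length in $W_IwW_I$. By (4) this filtration is $\mathcal H^I$-stable, and its graded pieces are the terms of (F3).

The complex in (F4) is Kato's [Kat]. We recall the proof, to make clear that it holds for all parameters. Let $w_I$ be the longest element of $W_I$, and put $d=|I|$. For an $\mathcal H^I$-module $Y$, consider the complex with terms

$$\bigoplus_{J\subset I,\ |J|=k}\mathcal H^I\otimes_{\mathcal H^J}Y\qquad(0\le k\le d),$$

whose differentials are the signed natural projections. The $J$-summand is $\bigoplus N_w\otimes Y$, taken over the $w\in W_I$ with $wJ>0$.

Filter by $\ell(w)$. The graded piece belonging to $w$ is $Y$ tensored with the complex of all subsets of $\{\alpha\in I:w\alpha>0\}$. This is acyclic unless $w=w_I$. So the only cohomology is the kernel in degree $0$, and that kernel projects isomorphically onto $N_{w_I}\otimes Y$.

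Pairing $w$ with $ws$ shows that the elements

$$\gamma(y)=\sum_{w\in W_I}(-1)^{\ell(w)}N_w\otimes N_w^{-1}y\qquad(y\in Y)$$

lie in the kernel, so they exhaust it. On generators we have $h\gamma(y)=\gamma(h^\sharp y)$, where

$$N_s^\sharp=-N_s^{-1},\qquad\theta_x^\sharp=N_{w_I}\theta_{w_Ix}N_{w_I}^{-1}.$$

For $N_s$, pair $w$ with $sw$. For $\theta_x$, compare $N_{w_I}$-components using (4). Taking $Y=\mathcal H^I$ shows that $\sharp$ extends to an algebra endomorphism, and the formulas show that it is an involution.

Now take $Y=\sigma':=\sigma\circ\sharp$. The kernel is then $\sigma$, so we obtain the exact sequence in (F4). The weights of $\sigma'$ are the $w_I$-translates of those of $\sigma$. Since $w_II=-I$, the exponents have the required signs.

Finally, $\mathcal H^I$ has global dimension $\operatorname{rank}X=d+e$ [OS1, Proposition 2.4]. This purely algebraic fact comes from the cellular chain complex of the apartment.

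## 5. Complement: the completed Schwartz algebra

The module $Q$ also gives the equivalence of categories in [OS2, Theorem 5.1]. This section is not needed for Theorem 1.

Let $\mathcal S$ be the Schwartz algebra of $\mathcal H$, or the algebra $\mathcal S(G,K)$ of $K$-bi-invariant Schwartz functions. In the second case, take the compact open subgroup $K$ so small that every constituent of $\Pi$ has nonzero $K$-fixed vectors, and replace $U,\hat\Pi,Q$ by their $K$-invariants. In both cases $U$ is then a finite-dimensional faithful $\mathbb C[R,\kappa]$-module.

By the Plancherel isomorphism ([DO1, Theorem 5.3]; [Wal] and [Sol, Theorem 10]), $\mathcal S$ has a direct factor

$$\big(C^\infty(T)\otimes\operatorname{End}U\big)^{\tilde\Gamma}.$$

Here $T$ is the compact torus of unitary twists. The finite group $\tilde\Gamma$ acts on $T$, and acts on sections through conjugation by intertwining operators. The stabilizer of the base point $\sigma$ is $\Gamma$.

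Let $\mathfrak f$ be the ideal of the centre of $\mathcal S$ consisting of elements with zero Taylor series at $\sigma$. Put

$$\hat{\mathcal S}=\mathcal S/\overline{\mathfrak f\mathcal S},\qquad D=B\rtimes\mathbb C[R,\kappa].$$

The algebra $D$ acts on $Q$ through $B$ and the $T_r$.

**Theorem 5.** *$Q$ is a finitely generated projective generator over $D$, and $\hat{\mathcal S}\cong\operatorname{End}_D(Q)$ as Fréchet algebras. Hence $\hat{\mathcal S}$ is Morita equivalent to $D^{\mathrm{op}}\cong B\rtimes\mathbb C[R,\kappa^{-1}]$. The exact category of bornological $\mathcal S$-modules killed by $\mathfrak f$ is equivalent to that of bornological $D^{\mathrm{op}}$-modules, and likewise for Fréchet modules.*

*Proof.* Since $\mathbb C[R,\kappa]$ is semisimple, $\varepsilon:Q\to U$ has an equivariant section. By Lemma 4 and Nakayama's lemma, the induced map $D\otimes_{\mathbb C[R,\kappa]}U\to Q$ is an isomorphism. As $U$ is faithful, $Q$ is a finitely generated projective generator.

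Taylor expansion at $\sigma$ is a continuous homomorphism

$$\mathcal S\to\operatorname{End}_O(\hat\Pi)^\Gamma=\operatorname{End}_B(Q)^R=\operatorname{End}_D(Q).$$

The first equality holds because $\hat\Pi=O\otimes_BQ$, by the proof of Lemma 4. To see that the homomorphism is onto, lift an invariant series, by Borel's lemma, to a smooth section $f$ supported near $\sigma$. Then $|\Gamma|^{-1}\sum_{g\in\tilde\Gamma}g\cdot f$ is a preimage.

The kernel contains $\overline{\mathfrak f\mathcal S}$. Conversely, let $f$ lie in the kernel. Choose an invariant bump function equal to $1$ near the orbit of $\sigma$, and let $\beta_k$ be obtained by shrinking it by a factor $k$ around each point of the orbit. Since $f$ vanishes to infinite order on the orbit, $\beta_kf\to0$ in $C^\infty$. Thus $f=\lim(1-\beta_k)f$ lies in $\overline{\mathfrak f\mathcal S}$. The open mapping theorem now gives $\hat{\mathcal S}\cong\operatorname{End}_D(Q)$.

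Convergent sequences in a Fréchet space also converge for the precompact bornology. So in either category, the $\mathcal S$-modules killed by $\mathfrak f$ are exactly the $\hat{\mathcal S}$-modules. Each Morita functor sends a module $N$ to the image of a fixed idempotent matrix acting on some $N^k$. It therefore preserves bornological modules, Fréchet modules and linearly split exact sequences. ∎

In the group case the equivalence passes to $\mathcal S(G)=\bigcup_K\mathcal S(G,K)$. For $K'\subset K$, the idempotent of $K$ is full in $\operatorname{End}_D(Q^{K'})$, because $Q^K$ is already a generator. So taking $K$-invariants identifies the smooth modules over the union of these algebras with the modules at level $K$.
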